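\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\BC}{\mathbb C}\nc{\BD}{\mathbb D}\nc{\BN}{\mathbb N}\nc{\BR}{\mathbb R}
\nc{\CA}{\mathcal A}\nc{\CC}{\mathcal C}\nc{\CF}{\mathcal F}
\nc{\CI}{\mathcal I}\nc{\CJ}{\mathcal J}\nc{\CK}{\mathcal K}
\nc{\CL}{\mathcal L}\nc{\CM}{\mathcal M}\nc{\CO}{\mathcal O}
\nc{\CR}{\mathcal R}\nc{\CT}{\mathcal T}\nc{\CX}{\mathcal X}
\nc{\FS}{\mathcal{FS}}\nc{\tFS}{\widetilde{\mathcal{FS}}}
\nc{\fF}{\mathfrak F}\nc{\fu}{\mathfrak u}
\nc{\id}{\operatorname{id}}\nc{\Ker}{\operatorname{Ker}}
\nc{\Ima}{\operatorname{Im}}\nc{\Rea}{\operatorname{Re}}
\nc{\lra}{\longrightarrow}\nc{\hra}{\hookrightarrow}
\nc{\iso}{\overset{\sim}{\lra}}
\nc{\chap}[1]{\bigskip\begin{center}{\bf #1}\end{center}\smallskip}

\begin{document}

\title[]{Factorizable sheaves and $\fu$-modules.\\
A proof by gluing at the origin.}
\author{Claude}
\date{Autonomous unpublished manuscript}
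\maketitle

\section{Introduction}

\subsection{} This article contains a new proof of the main theorem of
\cite{fs3}.

There Finkelberg and Schechtman start from a Cartan datum of finite type and a
parameter $\zeta$, and compare the category $\FS$ of {\em finite factorizable
sheaves} with the category $\CC$ of finite dimensional graded modules over the
quantum group $\fu$. Both categories are recalled in Chapter 1.

Chapter 2 builds their functor of vanishing cycles
$$
\Phi:\FS\lra\CC
$$
from the definitions, and verifies the relations of $\fu$.

Chapter 3 completes the proof of

\subsection{}\label{main}
{\bf Theorem.} {\em For every $\zeta\neq 0$, the functor $\Phi$ is an
equivalence.}

The proof is an induction on weights. Suppose that a module is known in all
weights above $\lambda$. To add its weight space $\lambda$ is to factor one
given linear map $P\to Q$ through a vector space. A factorizable sheaf which is
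known above $\lambda$ is determined on the next configuration space outside a
single point, and to extend a perverse sheaf across a point is again to factor
a linear map. So it is enough to identify two linear maps. Their sources are
compared by a Mayer--Vietoris argument on a real segment (Lemma \ref{mv}),
their targets by duality, and the maps themselves by the commutation rule
of $\fu$.

The argument is the same for generic $\zeta$ and for roots of unity of any
order. It applies equally to sheaves which are not finite, and to any symmetric
matrix in place of $(\zeta^{i\cdot j})$; see Theorem \ref{equiv}.

\subsection{} We know of two earlier routes to the theorem. The proof in
\cite{fs3} (see also \cite{bfs}) constructs a tensor product on $\FS$ by nearby
cycles. At a root of unity of order prime to $6$ it then uses the rigidity of
irreducible objects and the projectivity of the Steinberg sheaf. Generic
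$\zeta$ is treated separately, through the classical category $\CO$. The second
route goes back to Lurie and Gaitsgory; see \cite{gl}, Theorem 29.2.3, and
\cite{cf} for a variant. It combines Koszul duality for Hopf algebras and their
Drinfeld centers with the correspondence between $\mathbb E_2$-modules and
factorization modules. There is also the theorem of Kapranov and Schechtman
\cite{kas}, which treats bialgebras by explicit Cousin complexes; modules are
left there as a future direction.

Our proof needs no tensor structure, no higher categories, no bar or Cousin
complexes, and nothing about $\fu$ beyond its defining relations. From
\cite{fs1,fs2,fs3} we take only definitions. The tensor structure on $\Phi$ is
a separate result of \cite{fs3}, which we neither use nor reprove.

\subsection{} Several ingredients have known sources. The definition of $\Phi$
by real cells, and the deduction of its exactness from a dimension estimate and
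duality, are due to Finkelberg and Schechtman \cite{fs1,fs2}. Working directly
with symmetric powers of a half-line is suggested in the introduction of
\cite{kas}. Theorem \ref{nichols} goes back to Schechtman and Varchenko
\cite{sv}; it is proved differently in \cite{fs2}, 6.16 and in \cite{kas}.
Contour computations like that of Lemma \ref{comm} appear in \cite{fw,bm}.
Lemma \ref{glue} is a form of the MacPherson--Vilonen construction \cite{mv};
we prove it using an extension of the tilting kind, cf. \cite{bbm}. Modules are
built weight by weight by Fiebig \cite{f}, and truncations of the factorizable
sheaves attached to bialgebras are studied by Carnovale, Esposito and Rubio y
Degrassi \cite{cer}.

\subsection{Notations} We fix an infinite field $B$ of coefficients, a finite
set $I$, a symmetric matrix $q=(q_{ij})_{i,j\in I}$ and a vector
$z=(z_i)_{i\in I}$, both with entries in $B^\times$. For
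$\beta=\sum b_jj\in\BN[I]$ we put
$$
|\beta|=\sum_j b_j,\qquad q(i,\beta)=\prod_j q_{ij}^{b_j},\qquad
z[\beta]_i=z_i\,q(i,\beta)^2 .
$$
The symbols $q^{-1},z^{-1}$ denote entrywise inverses.

Functors on sheaves are derived, and $\BD$ is Verdier duality. We use proper
base change, the K\"unneth formula and duality as in \cite{ks}. We also use that
perverse sheaves and their morphisms glue along open coverings, and that
extension by zero along an affine open embedding preserves perversity
(\cite{bbd}, 2.1.23 and 4.1.3).

If $Y$ is closed in $Y\sqcup Z$, then
$\partial:H^m_c(Y,\CK)\to H_c^{m+1}(Z,\CK)$ is the coboundary. On an exterior
product $a\times b$ it equals $\partial a\times b$ or
$(-1)^{\deg a}a\times\partial b$, according to the factor in which it is taken.

\chap{CHAPTER 1. Two categories}

\section{Category $\CO_z$}

\subsection{} Let $\fF=\oplus_{\alpha\in\BN[I]}\fF_\alpha$ be the free algebra
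on generators $\theta_i$ of degree $i$, and
$\fF_+=\oplus_{\alpha\neq0}\fF_\alpha$. For a word
$w=\theta_{j_1}\cdots\theta_{j_n}$, let $w_k$ be $w$ with its $k$-th letter
omitted, and put
$$
\delta_iw=\sum_{k:\,j_k=i}\Big(\prod_{m<k}q_{ij_m}\Big)w_k,\qquad
\delta'_iw=\sum_{k:\,j_k=i}\Big(\prod_{m>k}q_{ij_m}\Big)w_k .
$$
The standard graded bilinear form on $\fF$ is determined by $(1,1)=1$ and
$(\theta_ix,y)=(x,\delta_iy)$; see \cite{l}, 1.2.13 or \cite{fs2}, 2.11. Thus
its radical $\CR$ is the largest graded subspace of $\fF_+$ stable under all
the $\delta_i$.

\subsection{Lemma}\label{rad} {\em $\CR$ is stable under the $\delta'_i$ and
under reversal of words. It does not change when $q$ is replaced by $q^{-1}$.}

{\bf Proof.} The formulas give $\delta_i\delta'_j=\delta'_j\delta_i$, and
$\CR_\alpha=0$ for $|\alpha|=1$. Hence $\delta'_j\CR$ is a graded subspace of
$\fF_+$ stable under the $\delta_i$, so it lies in $\CR$. Reversal interchanges
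$\delta_i$ and $\delta'_i$, and the operator $\delta_i$ formed with $q^{-1}$
equals $q(i,\alpha-i)^{-1}\delta'_i$ on $\fF_\alpha$. The other two claims
follow by maximality. $\Box$

\subsection{Definition}\label{defo} {\em An object of $\CO_z$ is a graded space
$V=\oplus_{\beta\in\BN[I]}V_\beta$ with finite dimensional components and
operators $\theta_i:V_\beta\to V_{\beta+i}$,
$\epsilon_i:V_\beta\to V_{\beta-i}$, such that

{\em (a)}
$\epsilon_i\theta_j=q_{ij}\theta_j\epsilon_i+\delta_{ij}(1-z[\beta]_i)$ on
$V_\beta$;

{\em (b)} $x(\theta)=0$ and $x(\epsilon)=0$ for all $x\in\CR$.

Morphisms are graded maps commuting with the operators.}

Here $V_\beta=0$ for $\beta\notin\BN[I]$, and $x(\theta)$, $x(\epsilon)$ are
obtained by substituting the operators for the generators of $\fF$.

\section{Category $\tFS_z$}

\subsection{} For $T\subset\BC$ and $\alpha=\sum a_ii$, let $T^\alpha$ be the
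space of configurations in $T$ with $a_i$ unordered points of colour $i$,
coincidences being allowed. The configuration with all points at the origin is
denoted by $0$. We stratify $\BC^\alpha$ by the multiplicity at the origin (an
element of $\BN[I]$) and the unordered list of the other multiplicities. All
complexes are constructible with respect to these strata. For $d>0$ we have open
subsets
$$
\CA^{\alpha,\beta}(d)=\{|t|>d\}^\alpha\times\{|t|<d\}^\beta
\subset\BC^{\alpha+\beta}.
$$

\subsection{}\label{locsys} The open stratum meets $(0,\infty)^\alpha$ in a
disjoint union of open cells, called {\em chambers}. They are indexed by the
words of degree $\alpha$: read the colours starting from the outermost point.
Consider the rank one local system on the open stratum, trivialized on each
chamber, with the following monodromy. A clockwise half-turn of two neighbouring
points of colours $i,j$ acts by $-q_{ij}$. A clockwise turn around the origin of
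the innermost point, of colour $i$, acts by $z_i$.

Shift this local system by $|\alpha|$ and let $\CI^\alpha_z$ be its middle
extension to $(\BC-\{0\})^\alpha$. On a chamber we write it as
$B[1]^{\otimes|\alpha|}$, with the factors ordered as in the word. Over the part
of $\CA^{\alpha,\beta}(d)$ where no point is at the origin, there is a unique
isomorphism
$$
\phi:\CI_z^{\alpha+\beta}\iso\CI^\alpha_{z[\beta]}\boxtimes\CI^\beta_z
$$
which is the identity on chambers. These isomorphisms are associative.

\subsection{Definition}\label{deffs} {\em An object $\CX$ of $\tFS_z$ is a
family of perverse sheaves $\CX^\alpha$ on $\BC^\alpha$, $\alpha\in\BN[I]$, with
isomorphisms
$$
\psi^{\alpha,\beta}(d):\CX^{\alpha+\beta}\iso
\CI^\alpha_{z[\beta]}\boxtimes\CX^\beta
\quad\text{over }\CA^{\alpha,\beta}(d),
$$
such that for $d'<d$
\begin{equation}\label{assoc}
(\phi\boxtimes\id)\circ\psi^{\alpha+\beta,\gamma}(d')=
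(\id\boxtimes\psi^{\beta,\gamma}(d'))\circ\psi^{\alpha,\beta+\gamma}(d)
\end{equation}
on the common domain. Morphisms are families of maps commuting with $\psi$.}

The case $\alpha=\beta=0$ of (\ref{assoc}) shows that $\psi^{0,\gamma}(d)=\id$.
The case $\beta=0$ then shows that the $\psi^{\alpha,\gamma}(d)$ for different
$d$ agree on overlaps.

\subsection{}\label{dict} In the setting of \cite{fs3}, $B$ has characteristic
zero, $X$ is the weight lattice, and $i'\in X$ are the simple roots. For
$\mu\in X$ put
$$
q_{ij}=\zeta^{i\cdot j},\qquad z(\mu)_i=\zeta^{-2\mu\cdot i'},
$$
so that $z(\mu)[\beta]=z(\mu-\beta')$. If $V_\beta$ is regarded as the space of
weight $\mu-\beta'$, then \ref{defo} (a), (b) are the relations defining graded
$\fu$-modules, and $\CC$ is the category of finite dimensional $X$-graded spaces
with such operators, cf. \cite{fs4}, \S2. (In \cite{fs3} it is called
$\tilde\CC$, and the functor into it is composed with a fixed equivalence which
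changes the generators. This does not affect Theorem \ref{main}.)

The objects of $\tFS_{z(\mu)}$ are the factorizable sheaves of \cite{fs3}, 4.2
with $\lambda(\CX)=\mu$. The monodromies are listed there for the opposite
direction, and the minus sign in \ref{locsys} accounts for the twist by the sign
character. Direct image under the maps which add $\gamma$ points at the origin
embeds $\tFS_{z(\mu)}$ fully in $\tFS_{z(\mu+\gamma')}$. The category $\tFS$ of
\cite{fs3}, 4.4 is the product, over the finitely many cosets of the root
lattice in $X$, of the unions of these increasing systems. Finally,
$\FS\subset\tFS$ consists of the $\CX$ for which the space $\Phi(\CX)$ defined
below is finite dimensional.

\chap{CHAPTER 2. Functor $\Phi$}

\section{Vanishing cycles}

In this section $\CK$ is a perverse sheaf on $\BC^\alpha$. We put
$$
\Phi(\CK)=H^0_c([0,1)^\alpha,\CK).
$$
We begin with three standard remarks.

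\subsection{Homotopies}\label{homot} Let $h:[0,1]\times Y\to\BC^\alpha$ be a
homotopy such that each $h((0,1]\times\{y\})$ lies in one stratum, and let $p$ be
the projection to $Y$. By proper base change, $p_*h^*\CK\to h_0^*\CK$ is an
isomorphism. This has two consequences.

(a) If each whole path lies in one stratum, we get a {\em transport} isomorphism
$h_0^*\CK\cong h_1^*\CK$, functorial in $\CK$.

(b) If $h$ is a strong deformation retraction of $Y\subset\BC^\alpha$ onto
$Y_0$, with $h_1=\id$, then $H^*(Y,\CK)\iso H^*(Y_0,\CK)$. The inverse is to
pull back by $h_0$, extend to $[0,1]\times Y$, and restrict to $\{1\}\times Y$.

\subsection{Dimension}\label{dim} A stratum of complex dimension $k$ meets
$[0,\infty)^\alpha$ in a manifold of real dimension $k$, and $\CK$ lives on it
in degrees $\leq-k$. Hence $H^m_c(Y,\CK)=0$ for $m>0$ and every locally closed
$Y\subset[0,\infty)^\alpha$.

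\subsection{Intervals}\label{int} Extension by zero identifies the groups
$H_c^*([0,d)^\alpha,\CK)$ for all $0<d\leq\infty$, and likewise the groups
$H_c^*(T^\alpha,\CK)$ for all open intervals $T\subset(0,\infty)$. Indeed, move
one end of the interval outwards. Dilations centred at the other end preserve
the strata and fibre the added part into half-open intervals, so that part has
no compactly supported cohomology. We make these identifications without
further mention.

\subsection{} Let $N=(-\infty,0]$, let $\bar\Delta$ be the closed unit disk, and
$\Delta=\bar\Delta-\{1\}$. The inclusions of pairs
$$
(\BC^\alpha,\BC^\alpha-N^\alpha)\supset
(\bar\Delta^\alpha,\bar\Delta^\alpha-\Delta^\alpha)\supset
([0,1]^\alpha,[0,1]^\alpha-[0,1)^\alpha)
$$
give maps
\begin{equation}\label{three}
H^*_{N^\alpha}(\BC^\alpha,\CK)\lra H^*_c(\Delta^\alpha,\CK)\lra
H_c^*([0,1)^\alpha,\CK).
\end{equation}
Put $\CK^\vee=\nu^*\BD\CK$, where $\nu(t)=-t$.

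\subsection{Lemma}\label{exact} {\em The maps (\ref{three}) are isomorphisms,
and these groups vanish outside degree $0$. In particular $\Phi$ is exact.
Moreover, $\Phi(\CK)=\Phi(\CK^\vee)^*$ naturally in $\CK$.}

{\bf Proof.} For $0\leq s\leq1$ define $h_s:\BC\to\BC$ by
$$
h_s\big((u+\sqrt{-1}\,v)^2\big)=(u+\sqrt{-1}\,sv)^2,\qquad u,v\in\BR .
$$
This is a strong deformation retraction onto $[0,\infty)$. It preserves
$\bar\Delta$ and $\BC-N$, and $h_s$ is a homeomorphism for $s>0$. Apply it to
all points of a configuration. By \ref{homot} (b) the second map is an
isomorphism, and the first group is the cohomology of the pair
$([0,\infty)^\alpha,[0,\infty)^\alpha-\{0\})$. The two members of this pair
retract radially onto those of the third pair. So the composite is an
isomorphism too.

The third group vanishes in positive degrees by \ref{dim}. By Verdier duality
$H^m_{N^\alpha}(\BC^\alpha,\CK)=H_c^{-m}([0,\infty)^\alpha,\CK^\vee)^*$, which
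is zero for $m<0$ and is $\Phi(\CK^\vee)^*$ for $m=0$. $\Box$

The same homotopy preserves the set $\{\Rea\sum t_k>0\}$. So $\Phi(\CK)$ is also
the stalk at $0$ of the vanishing cycles of the sum of the points, as in
\cite{fs3}, 12.6.

\section{Operators $\theta_i$}

In this section and the next, $\CX\in\tFS_z$, $V_\alpha=\Phi(\CX^\alpha)$, and
$V=\Phi(\CX)=\oplus_\alpha V_\alpha$.

\subsection{} Put $A_\alpha=H^0_c((0,1)^\alpha,\CI^\alpha_z)$ and
$A=\oplus A_\alpha$. Over configurations in the right half-plane, the sheaves
$\CI^\alpha_z$ and the maps $\phi$ do not depend on $z$; so neither does $A$.
Extension by zero from the open subset
$$
(d,1)^\alpha\times[0,d)^\beta\subset[0,1)^{\alpha+\beta},
$$
together with $\psi$, defines a product
$A_\alpha\otimes V_\beta\to V_{\alpha+\beta}$. It does not depend on $d$, since
for $d'<d$ the two classes can be represented on $(d,1)^\alpha$ and
$[0,d')^\beta$. In the same way $\phi$ defines a product on $A$. Representing
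three classes on three disjoint intervals and using (\ref{assoc}), we see that
$A$ is an associative algebra and $V$ is an $A$-module.

Let $e_i\in H^{-1}(\{1\},\CI^i_z)$ be the generator given by the trivialization,
and let $\omega_i=\partial e_i\in A_i$, the coboundary being taken in $(0,1]$.
We define the operator $\theta_i$ on $V$ as multiplication by $\omega_i$.

\subsection{Lemma}\label{gen} {\em The homomorphism $\fF\to A$,
$\theta_i\mapsto\omega_i$, is onto.}

{\bf Proof.} A word goes to the image of a generator of $H^0_c$ of its chamber.
On the strata which are not open, a middle extension satisfies the degree bound
of \ref{dim} strictly. Hence $H^0_c$ vanishes on the complement of the chambers
in $(0,1)^\alpha$. $\Box$

The next lemma is the main point of the proof. Put
$A_+=\oplus_{\alpha\neq0}A_\alpha$.

\subsection{Lemma}\label{mv} {\em There is a natural isomorphism
$$
(A_+\otimes_AV)_\alpha\iso H^0_c([0,1)^\alpha-\{0\},\CX^\alpha),
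$$
whose composite with the extension by zero to $V_\alpha$ is the action map.}

{\bf Proof.} For $0<d<1$ let $Y_d\subset[0,1)^\alpha$ consist of the
configurations with no point at $d$ and at least one point beyond $d$. These open
sets cover $[0,1)^\alpha-\{0\}$. By \ref{dim}, $H^0_c$ is the top cohomology
group of every open subset. So the Mayer--Vietoris sequence
$$
\bigoplus_{d'<d}H^0_c(Y_d\cap Y_{d'})\lra\bigoplus_dH^0_c(Y_d)\lra
H^0_c([0,1)^\alpha-\{0\})\lra0,
$$
with coefficients in $\CX^\alpha$, is exact. By factorization and the K\"unneth
formula,
$$
H^0_c(Y_d)=(A_+\otimes V)_\alpha,\qquad
H^0_c(Y_d\cap Y_{d'})=(A_+\otimes A\otimes V)_\alpha .
$$
The element $x\otimes y\otimes v$ goes to $x\otimes yv$ in the summand $d$ minus
$xy\otimes v$ in the summand $d'$. The relations with $y=1$ identify all the
summands, and the remaining ones define the tensor product over $A$. $\Box$

\section{Operators $\epsilon_i$}

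\subsection{}\label{ray} The maps $\psi^{i,\beta}(d)$ together identify
$\CX^{i+\beta}$ with $\CI^i_{z[\beta]}\boxtimes\CX^\beta$ wherever a point $t$ of
colour $i$ is farther from the origin than all the other points. We extend this
identification to the set of all $(t,x)\in(\BC-\{0\})\times\BC^\beta$ such that
the ray $[1,\infty)\,t$ misses $x$: move $t$ outwards along its ray, and use the
transport \ref{homot} (a) on both sides. By functoriality of transport, the
result does not depend on how far $t$ is moved. We call it {\em splitting off}
the point $t$.

\subsection{} Let $C$ be the unit circle with the point $1$ removed. We
trivialize $\CI^i_z$ on $C$ by continuing $e_i$ counterclockwise. Let $\eta_i$ be
the generator of $H^0_c(C,\CI^i_z)$ obtained as the coboundary of $e_i$ into the
upper half-circle. The clockwise continuation of $e_i$ is $z_i$ times the chosen
section, and it enters $C$ from the opposite end. Hence the coboundary taken in
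the whole circle is
\begin{equation}\label{circle}
\partial e_i=(1-z_i)\,\eta_i .
\end{equation}

For $v\in V_\alpha$ let $\tilde v\in H^0_c(\Delta^\alpha,\CX^\alpha)$ be the
corresponding class in (\ref{three}). The subset $C\times[0,1)^{\alpha-i}$, where
the point on $C$ has colour $i$, is closed in $\Delta^\alpha$. Splitting off that
point, we define $\epsilon_iv\in V_{\alpha-i}$ by
\begin{equation}\label{eps}
\tilde v\,|_{C\times[0,1)^{\alpha-i}}=\eta_i\times\epsilon_iv .
\end{equation}

\subsection{} Verdier duality turns the sheaves $\CI$ and the maps $\phi$ into
those for $(q^{-1},z^{-1})$. Transport along the counterclockwise rotation of the
plane by $\pi$ identifies $\CI$ with $\nu^*\CI$. It commutes with $\phi$, because
the sets $\CA^{\alpha,\beta}(d)$ are invariant under rotations. So the sheaves
$(\CX^\alpha)^\vee$ form a factorizable sheaf $\CX^\vee$ for $(q^{-1},z^{-1})$. By
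Lemma \ref{exact}, $V$ is the graded dual of $\Phi(\CX^\vee)$.

\subsection{Lemma}\label{transp} {\em Up to a sign depending only on $|\alpha|$,
the operator $\epsilon_i$ on $V_\alpha$ is the transpose $\theta_i^*$ of the
operator $\theta_i$ of $\CX^\vee$.}

{\bf Proof.} Regard $v\in V_\alpha$ as a class with support in $N^\alpha$. The
transpose of extension by zero is restriction to an open subset. So on
$\CA^{i,\alpha-i}(1/2)$ we have $v=\pm\xi\times\theta_i^*v$, where $\xi$ is the
class dual to $\omega_i$. This $\xi$ is the Thom class of the negative ray times
the counterclockwise continuation of $e_i$, so its image in $H^0_c(C,\CI^i)$ is
$\pm\eta_i$. Now $N^\alpha$ meets $C\times[0,1)^{\alpha-i}$ only at the point
$(-1,0)$, which lies in $\CA^{i,\alpha-i}(1/2)$. By excision, the left side of
(\ref{eps}) is $\pm\eta_i\times\theta_i^*v$. $\Box$

Thus $\theta_i$ is the canonical map, and $\epsilon_i$ is the variation map,
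defined in \cite{fs1}, \S3 as the transpose of the canonical map of the dual
sheaf. These are the operators of \cite{fs3}, 12.11, where they are written on
ordered configurations and then restricted to invariants. Our orientations are
chosen to give the commutation rule in the form required there.

\subsection{Lemma}\label{comm} {\em The operators $\theta_i,\epsilon_i$ satisfy
\ref{defo} {\em (a)}.}

{\bf Proof.} Let $v\in V_\beta$ and $\alpha=\beta+j$. We may assume that
$\alpha-i\in\BN[I]$. Let $Y=\{1\}\times\Delta^\beta\subset\bar\Delta^\alpha$ be
the set of configurations whose multiplicity at $1$ is exactly $j$. It is closed
in $Y\sqcup\Delta^\alpha$. Splitting off the point at $1$, we get a class
$e_j\times\tilde v\in H^{-1}_c(Y,\CX^\alpha)$, and
\begin{equation}\label{theta}
\widetilde{\theta_jv}=\partial(e_j\times\tilde v).
\end{equation}
Indeed, $\partial$ commutes with restriction to closed subsets, and on
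$[0,1]^\alpha$ the right side becomes $\partial(e_j\times v)=\omega_jv$.

Let $Z=C\times[0,1)^{\alpha-i}$. Its closure is the image of
$\{|t|=1\}\times[0,1]^{\alpha-i}$. It meets $Y$ in two disjoint closed subsets,
$$
Y'=\{1\}\times C\times[0,1)^{\beta-i},\qquad Y''=\{1\}\times[0,1)^\beta,
$$
where $Y'$ occurs only if $\beta-i\in\BN[I]$, and $Y''$ only if $i=j$. Restrict
(\ref{theta}) to $Z$. The left side gives $\eta_i\times\epsilon_i\theta_jv$. The
right side gives the sum of the coboundaries from $Y'$ and from $Y''$.

On $Y''$ our class is $e_i\times v$, and
$Z\cup Y''=\{|t|=1\}\times[0,1)^\beta$. By (\ref{circle}) the contribution of
$Y''$ is $(1-z[\beta]_i)\,\eta_i\times v$.

On $Y'$ our class is $e_j\times\eta_i\times\epsilon_iv$, if we split off first
the point $1$ and then the point $t\in C$. To take the coboundary we need the
opposite order. By (\ref{assoc}), which persists under the transport of
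\ref{ray}, either splitting amounts to applying $\psi^{i+j,\beta-i}$ and then
decomposing $\CI^{i+j}$. So we must compare two trivializations of $\CI^{i+j}$
over the connected set $\{1\}\times C$. Take $t$ just above $1$. The first
trivialization is continued from the chamber in which $t$ is to the left of the
other point, and the second from the chamber in which $t$ is to the right. The
path between them is a clockwise half-turn. So the transition map is $-q_{ij}$,
that is, $q_{ij}$ times the commutativity constraint of $B[1]\otimes B[1]$.

Since $\deg\eta_i=0$, our class in the second order is
$q_{ij}\,\eta_i\times e_j\times\epsilon_iv$. The point $t$ can be split off over
the whole of $Z\cup Y'$. So the contribution of $Y'$ is
$$
q_{ij}\,\eta_i\times\partial(e_j\times\epsilon_iv)=
q_{ij}\,\eta_i\times\theta_j\epsilon_iv.\quad\Box
$$

\section{Algebra $A$}

\subsection{Theorem}\label{nichols} {\em The kernel $\CJ$ of the surjection
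$\fF\to A$ equals $\CR$.}

{\bf Proof.} The ideal $\CJ$ does not depend on $z$, so we are free to vary $z$.
Let $\CM^\alpha$ be the extension by zero of $\CI^\alpha_z$ to $\BC^\alpha$. These
sheaves form an object $\CM\in\tFS_z$, and $\Phi(\CM)=A$ as an $A$-module. Write
$\bar x\in A$ for the image of $x\in\fF_\alpha$. Moving $\epsilon_i$ through a
word by Lemma \ref{comm}, we find
\begin{equation}\label{verma}
\epsilon_i\bar x=\overline{\delta_ix}-z_i\,q(i,\alpha-i)\,\overline{\delta'_ix}.
\end{equation}
If $x\in\CJ$, then (\ref{verma}) for two values of $z_i$ gives
$\delta_ix\in\CJ$. As $\CJ\subset\fF_+$, it follows that $\CJ\subset\CR$.

Conversely, let $x\in\CR_\alpha$, where $\alpha=i_1+\dots+i_n\neq0$. Assume by
induction that $\CR=\CJ$ in lower degrees. By Lemma \ref{rad} and (\ref{verma}),
$\epsilon_i\bar x=0$ for all $i$ and all $z$.

Transport along a full rotation of the plane is an automorphism of
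$(\CM^\alpha)^\vee$. It is a scalar, since $\CM^\alpha$ has the same
endomorphisms as the irreducible sheaf $\CI^\alpha_z$. On the open stratum we see
that this scalar is
$\big(\prod_kz_{i_k}\prod_{k<m}q_{i_ki_m}^2\big)^{\pm1}$. Choose $z$ so that it
is not $1$. The rotation acts trivially on the stalk at the fixed point $0$, so
this stalk vanishes. By Lemmas \ref{gen} and \ref{mv},
$\Phi((\CM^\alpha)^\vee)$ is then spanned by the images of the $\theta_i$. By
Lemma \ref{transp}, the $\epsilon_i$ have no common kernel on $A_\alpha$. Hence
$\bar x=0$. $\Box$

\subsection{Corollary} {\em $\Phi$ is a functor $\tFS_z\to\CO_z$.}

{\bf Proof.} Relation (a) is Lemma \ref{comm}. Relation (b) for $\theta$ follows
from the theorem. For $\epsilon$, apply it to $\CX^\vee$ and use Lemmas
\ref{transp} and \ref{rad}. $\Box$

\chap{CHAPTER 3. Equivalence}

\section{Gluing at the origin}

\subsection{} Let $\alpha\neq0$ and $U=\BC^\alpha-\{0\}$, with embeddings
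$\kappa:U\hra\BC^\alpha$ and $\iota:\{0\}\hra\BC^\alpha$. Write ${}^p\kappa_!$ and
${}^p\kappa_*$ for the zeroth perverse cohomology of $\kappa_!$ and $\kappa_*$.
For a perverse sheaf $\CF$ on $U$ put
$$
P(\CF)=\Phi({}^p\kappa_!\CF),\qquad Q(\CF)=\Phi({}^p\kappa_*\CF),
$$
and let $m_\CF:P(\CF)\to Q(\CF)$ be the natural map. By Lemma \ref{exact} the
functor $R\Gamma_c([0,1)^\alpha,-)$ is $t$-exact, and
\begin{equation}\label{pq}
P(\CF)=H^0_c([0,1)^\alpha-\{0\},\CF),\qquad Q(\CF)=P(\CF^\vee)^* .
\end{equation}

A {\em gluing datum} $(\CF,W,a,b)$ consists of such an $\CF$, a finite dimensional
space $W$, and maps
$$
P(\CF)\overset{a}{\lra}W\overset{b}{\lra}Q(\CF),\qquad ba=m_\CF .
$$
Morphisms are pairs of maps commuting with $a$ and $b$. By adjunction, a perverse
sheaf $\CK$ on $\BC^\alpha$ gives a gluing datum
$G(\CK)=(\CK|_U,\Phi(\CK),a_\CK,b_\CK)$.

\subsection{Lemma}\label{glue} {\em The functor $G$ is an equivalence.}

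{\bf Proof.} We have $\Phi(\iota_*W)=W$. So the exact functor
$\CK\mapsto(\CK|_U,\Phi(\CK))$ kills no nonzero object. Hence $G$ is faithful and
reflects isomorphisms.

{\em Step 1. Subobjects.} Let $\CF_1\subset\CF=\CK|_U$, and let $W_1$ be a
subspace with
\begin{equation}\label{between}
\Ima\big(P(\CF_1)\to\Phi(\CK)\big)\subset W_1\subset
\Ker\big(\Phi(\CK)\to Q(\CF/\CF_1)\big).
\end{equation}
We claim that $(\CF_1,W_1)$ comes from a subobject of $\CK$. The outer terms of
(\ref{between}) are $\Phi(\CK')$ and $\Phi(\CK'')$, where
$$
\CK'=\Ima({}^p\kappa_!\CF_1\to\CK)\ \subset\
\CK''=\Ker(\CK\to{}^p\kappa_*(\CF/\CF_1)).
$$
Both restrict to $\CF_1$, so $\CK''/\CK'$ is supported at $0$. Its subobjects
correspond to the subspaces of $\Phi(\CK'')/\Phi(\CK')$, which proves the claim.

Since $Q$ is left exact, the componentwise kernel of any morphism from $G(\CK)$ to
a gluing datum satisfies (\ref{between}).

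{\em Step 2. Fullness.} The graph of a morphism $G(\CK)\to G(\CL)$ is the kernel
of a morphism $G(\CK\oplus\CL)\to G(\CL)$. By Step 1 it comes from a subobject of
$\CK\oplus\CL$. This subobject projects isomorphically onto $\CK$, so it is the
graph of the required map.

{\em Step 3. Essential surjectivity.} Let $(\CF,W,a,b)$ be given. Split the
complex of vector spaces $\iota^*\kappa_*\CF$ as $L'\oplus L''$, where $L'$ has
cohomology in degrees $\leq-2$ and $0$, and $L''$ in degrees $-1$ and $\geq1$.
Define $\CT$ by a triangle
$$
\CT\lra\kappa_*\CF\lra\iota_*L''\lra\CT[1].
$$
Then $\iota^*\CT=L'$ and $\iota^!\CT=L''[-1]$. So $\CT$ is a perverse extension of
$\CF$ with $H^{-1}(\iota^*\CT)=H^1(\iota^!\CT)=0$. By the two standard triangles
for $\kappa$ and $\iota$, the map $a_\CT$ is injective and $b_\CT$ is surjective.
Using Step 1, replace $\CT$ by the subobject given by
$(\CF,b_\CT^{-1}(\Ima b))$. Now $a_\CT$ is injective and $\Ima b_\CT=\Ima b$.

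There is a linear map $c:\Phi(\CT)\to W$ with $ca_\CT=a$ and $bc=b_\CT$: define it
by $a$ on the image of $a_\CT$, and by lifting $b_\CT$ on a complement. Together
with the inclusion of $\Ker b$, it gives a componentwise surjection
$$
G(\CT\oplus\iota_*\Ker b)\lra(\CF,W,a,b).
$$
By Step 1 its kernel comes from a subobject. The quotient by that subobject has
the given gluing datum. $\Box$

\section{Equivalence}

\subsection{Theorem}\label{equiv} {\em For all $q$ and $z$, the functor
$\Phi:\tFS_z\to\CO_z$ is an equivalence.}

{\bf Proof.} Define $\tFS(n)$ and $\CO(n)$ as in \ref{deffs} and \ref{defo},
keeping only the data and the axioms which involve no degree $\alpha$ with
$|\alpha|>n$. Each statement of Chapter 2 about $\CX^\alpha$ involves only the
$\CX^\beta$ with $\beta\leq\alpha$. So we have functors
$$
\Phi_n:\tFS(n)\lra\CO(n).
$$
We show by induction that they are equivalences. For $n=0$ both sides are the
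category of finite dimensional spaces. Let $n\geq1$; below, $\alpha$ runs over the
degrees with $|\alpha|=n$.

\subsection{Extending a module}\label{extmod} For $V\in\CO(n-1)$ put
$E_\alpha=\oplus_iV_{\alpha-i}$. Let $P_\alpha(V)$ be the quotient of $E_\alpha$ by
the span of the elements
$$
(x_i(\theta)v)_{i\in I},\qquad\text{where }\sum_i\theta_ix_i\in\CR_\beta,\quad
v\in V_{\alpha-\beta}.
$$
Let $Q_\alpha(V)\subset E_\alpha$ consist of the $(v_i)$ such that
$$
\sum_ix_i(\epsilon)v_i=0\qquad\text{whenever }\sum_ix_i\theta_i\in\CR .
$$
Let $M_\alpha$ be the endomorphism of $E_\alpha$ with entries
$$
q_{ij}\theta_j\epsilon_i+\delta_{ij}(1-z[\alpha-j]_i):\
V_{\alpha-j}\lra V_{\alpha-i}.
$$
By Definition \ref{defo}, an extension of $V$ to an object of $\CO(n)$ is a choice,
for each $\alpha$, of a finite dimensional space $V_\alpha$ and of maps
\begin{equation}\label{alg}
P_\alpha(V)\overset{(\theta_j)}{\lra}V_\alpha\overset{(\epsilon_i)}{\lra}
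Q_\alpha(V)
\end{equation}
whose composite, viewed as an endomorphism of $E_\alpha$, is $M_\alpha$. An
extension of a morphism is a morphism of these diagrams.

\subsection{Extending a sheaf}\label{extsh} Let $\CX\in\tFS(n-1)$. The sets
$\CA^{\beta,\alpha-\beta}(d)$ with $\beta\neq0$ cover $\BC^\alpha-\{0\}$, and each
carries the perverse sheaf
$\CI^\beta_{z[\alpha-\beta]}\boxtimes\CX^{\alpha-\beta}$. Two different such sets
meet only if their radii differ, say $d'<d$. We then identify the two sheaves by
$(\phi\boxtimes\id)^{-1}\circ(\id\boxtimes\psi(d'))$. The cocycle condition follows
from the associativity of $\phi$ and from (\ref{assoc}) for $\CX$. We obtain a
perverse sheaf $\CF^\alpha$ on $\BC^\alpha-\{0\}$, functorial in $\CX$.

Recall that $\psi^{0,\alpha}$ must be the identity. For a perverse sheaf
$\CX^\alpha$ on $\BC^\alpha$, axiom (\ref{assoc}) says exactly that the other maps
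$\psi^{\beta,\alpha-\beta}(d)$ glue to an isomorphism
$\CX^\alpha|_{\BC^\alpha-\{0\}}\cong\CF^\alpha$. So by Lemma \ref{glue}, an
extension of $\CX$ to an object of $\tFS(n)$ is equivalent to a choice, for each
$\alpha$, of a diagram
\begin{equation}\label{geo}
P(\CF^\alpha)\overset{a}{\lra}V_\alpha\overset{b}{\lra}Q(\CF^\alpha)
\end{equation}
with composite $m_{\CF^\alpha}$; here $V_\alpha=\Phi(\CX^\alpha)$. Again, an
extension of a morphism is a morphism of these diagrams.

\subsection{Comparison} Let $V=\Phi_{n-1}(\CX)$. Theorem \ref{nichols} gives
$A_+=(\oplus_i\theta_i\fF)/\CR$, whence $(A_+\otimes_AV)_\alpha=P_\alpha(V)$. The
isomorphism of Lemma \ref{mv} uses only the restriction of $\CX^\alpha$ to the
complement of $0$. By (\ref{pq}) it is therefore an isomorphism
$$
P(\CF^\alpha)\cong P_\alpha(V),
$$
natural in $\CX\in\tFS(n-1)$, under which $a=(\theta_j)$ for every extension.

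Apply this to $\CX^\vee$ and transpose. By (\ref{pq}) and Lemmas \ref{transp} and
\ref{rad}, and after adjusting an overall sign, we get a natural isomorphism
$$
Q(\CF^\alpha)\cong Q_\alpha(V),
$$
under which $b=(\epsilon_i)$ for every extension.

At least one extension exists, namely ${}^p\kappa_!\CF^\alpha$. Lemma \ref{comm}
for this extension shows that $m_{\CF^\alpha}=ba$ is given by $M_\alpha$. Thus the
diagrams (\ref{geo}) are the same as the diagrams (\ref{alg}), naturally in $\CX$.
Since $\Phi_{n-1}$ is an equivalence, \ref{extmod} and \ref{extsh} show that so is
$\Phi_n$.

Finally, an object or a morphism of $\tFS_z$ or $\CO_z$ is a compatible sequence of
truncated ones. So $\Phi$ is fully faithful. The induction step lifts a module one
level further without changing the sheaves already constructed, so $\Phi$ is also
essentially surjective. Theorem \ref{equiv} is proved. $\Box$

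\subsection{Proof of \ref{main}} We return to the setting of \ref{dict}. The sets
$[0,d)$ and $\Delta$ contain the origin. So the spaces $V_\alpha$ and the operators
$\theta_i,\epsilon_i$ are only reindexed when points are added there. Hence the
equivalences $\tFS_{z(\mu)}\to\CO_{z(\mu)}$ combine into a fully faithful functor
$\Phi$ from $\tFS$ to $X$-graded $\fu$-modules.

A finite dimensional module is a direct sum over the cosets of the root lattice,
and the weights of each summand have an upper bound $\mu$ in their coset. So the
summand lies in $\CO_{z(\mu)}$, and the module lies in the essential image. By
definition $\FS$ consists of the sheaves whose image is finite dimensional.
Therefore $\Phi:\FS\to\CC$ is an equivalence. $\Box$

\end{document}
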